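# Nonlinear stability and exponential multistability of temporal dissipative solitons in time-delay feedback systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long feedback loop can hold many temporal dissipative solitons (TDS) at once, whereas their general theory describes the profile and the linear spectrum of a single one. We prove that these single-soliton data control the nonlinear dynamics of any number of well-separated solitons, with constants that depend neither on the delay nor on that number. We obtain the interaction law with an error bound, and a stability criterion for equidistant and non-equidistant pulse trains. If the dominant tail of the soliton oscillates, the number of coexisting stable periodic orbits grows exponentially with the delay. The hypotheses are verified analytically for two examples: the delayed phase oscillator with strong feedback, which has stable TDS, and the same oscillator coupled to a damped resonator, which is exponentially multistable.

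---

Pulses that keep their shape through a balance of gain and loss were first studied in spatially extended media [1]. Distant pulses in such media interact through their tails, and oscillating tails can lock them at many different distances [2]. For parabolic partial differential equations this picture is rigorous, both for spectra [3] and for the motion of the pulses, even infinitely many of them [4].

A single nonlinear node with a long feedback loop supports similar pulses. These temporal dissipative solitons (TDS) have been observed in lasers and optoelectronic circuits, where several of them can be written into the loop as bits [5,6]. The standard model is

$$\dot x(t)=f(x(t),x(t-\tau)),\qquad x(t)\in\mathbb R^n, \tag{1}$$

with smooth $f$ and large $\tau$. Yanchuk, Ruschel, Sieber, and Wolfrum [7] identified the profile of a TDS with a homoclinic orbit of an advanced equation. They also split its Floquet multipliers into a pseudo-continuous and an interface spectrum. Their stability theory is linear and concerns one soliton per round trip.

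Later work derived interaction equations for particular models by formal asymptotics [8,9] and studied harmonic trains and bound states by continuation [10]. Rigorous results cover the birth of periodic orbits from homoclinic ones [11] and the large-delay spectrum of an orbit of fixed period [12]. Reappearance of periodic orbits produces a number of coexisting solutions that grows linearly in $\tau$ [13]. Exponential growth is known for a phase oscillator with impulsive feedback [14], and specially constructed equations can have infinitely many stable orbits [15]. To our knowledge, there is no nonlinear stability theorem for TDS that is uniform in the delay, no error bound for the interaction law, and no stability proof for general multi-soliton states of (1).

This Letter supplies these three results. All of them hold uniformly in the number $N$ of solitons, which may be proportional to $\tau$. This uniformity leads to a delay-independent criterion for exponential multistability. Our examples are based on the delayed phase oscillator [6,7]

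$$\dot\varphi=d-\sin\varphi+\kappa\sin(\varphi(t-\tau)-\varphi). \tag{2}$$

Complete proofs are given in the Supplemental Material (SM).

*Conditions on a single soliton.* We place the background at the origin, $f(0,0)=0$, and write $(A_0,B_0)=Df(0,0)$. To include phase variables, we allow $f$ to have a period $m\in\mathbb R^n$ in each argument, and we take states, sums, and distances modulo $m$. Ordinary pulses have $m=0$. The first two conditions are those of Ref. [7], with (A) in its strict form [16].

**(A)** The eigenvalues of $A_0$ have negative real parts, and the maximum $r_0$ over real $\omega$ of the spectral radius of $(i\omega-A_0)^{-1}B_0$ satisfies $r_0<1$.

**(B)** For some $\delta>0$, the profile equation

$$\dot s(t)=f(s(t),s(t+\delta)) \tag{3}$$

has a nonconstant solution with $s(t)\to0$ as $t\to\pm\infty$.

Let $S(t)=(s(t),s(t+\delta))$ and $(A(t),B(t))=Df(S(t))$. The *round-trip operator* $K$ maps a bounded function $y$ to the unique bounded solution $v$ of

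$$\dot v(t)=A(t)v(t)+B(t)y(t+\delta).$$

Its eigenvalues with $|\mu|>r_0$ are the interface multipliers in that region, and $K\dot s=\dot s$. The third condition says that the interface spectrum is stable.

**(C)** The eigenvalue $1$ of $K$ is algebraically simple, and $K$ has no other eigenvalue with $|\mu|\ge1$.

These conditions determine three objects, none of which involves $\tau$. The first is $q_0<1$, the largest of $r_0$ and the moduli of the nontrivial eigenvalues of $K$. The second is the tail exponent $\alpha>0$, the smallest value of $|\mathrm{Re}\,\rho|$ among the roots of

$$\det\Delta(\rho)=0,\qquad \Delta(\rho)=\rho I-A_0-e^{\rho\delta}B_0. \tag{4}$$

The third is the *interaction function*

$$F(\ell)=-\int\psi(t)\big[f(S(t)+S(t+\ell))-f(S(t))-f(S(t+\ell))\big]dt. \tag{5}$$

Here the row vector $\psi$ is the adjoint neutral mode, constructed in the SM. It is localized and satisfies $-\dot\psi=\psi A+(\psi B)(\cdot-\delta)$ and $\int\psi B\,\dot s(\cdot+\delta)=1$. Throughout, we fix any $q\in(q_0,1)$ and $a\in(\alpha/2,\alpha)$.

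*Nonlinear stability and interaction law.* For one soliton, neither the basin of attraction nor the contraction per round trip deteriorates as the delay grows.

**Theorem 1.** *Assume (A)–(C). There are $\tau_0,\varepsilon_0,C>0$ such that for every $\tau\ge\tau_0$, Eq. (1) has a solution $x_\tau$ of period $T_\tau$ with*

$$|T_\tau-\tau-\delta|+\Big|x_\tau(t)-\sum_js(t-jT_\tau)\Big|\le Ce^{-a\tau}.$$

*If a solution $x$ satisfies $|x-x_\tau|\le\varepsilon\le\varepsilon_0$ on $[-\tau,0]$, then for some $|t_*|\le C\varepsilon$,*

$$|x(t)-x_\tau(t+t_*)|\le C\varepsilon\,q^{t/T_\tau}\qquad(t\ge0).$$

To describe many solitons, we call an increasing sequence $p=(p_j)_{j\in\mathbb Z}$ with $p_{j+N}=p_j+T$ a *pattern* of period $T$. Its *gaps* are $p_j-p_{j-1}$, and its superposition is $X_p(t)=\sum_js(t-p_j)$.

**Theorem 2.** *Assume (A)–(C). There are $L_0,\varepsilon_0,C>0$, independent of $\tau$, $N$, and $p$, with the following property. Let $p$ be a pattern of period $T=\tau+\delta$ whose gaps are at least $L\ge L_0$. Let $x$ solve (1) with $|x-X_p|\le\varepsilon\le\varepsilon_0$ on $[-\tau,0]$, and put $\varepsilon(t)=\varepsilon q^{t/T}+e^{-aL}$.*

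*Then there are increasing times $t_j$, with $|t_j-p_j|\le C\varepsilon(0)$ for $p_j\le3T$, such that*

$$\Big|x(t)-\sum_js(t-t_j)\Big|\le C\varepsilon(t) \tag{6}$$

*for $0\le t<t_c$, and*

$$\big|t_{j+N}-t_j-T-F(t_j-t_{j-1})-F(t_j-t_{j+1})\big|\le C\varepsilon(t_j)^2 \tag{7}$$

*for $2T\le t_j<t_c$. Here $t_c\le\infty$ is the first positive $t_j$ with $t_j-t_{j-1}<L$. If the initial gaps are at least $L+1$, then $t_c\ge Te^{aL}/C$.*

Thus every sufficiently dilute arrangement of solitons recovers its shape at the rate $q$ per round trip and survives for a number of round trips that is exponential in $L$. After the transient, the error in (7) is $O(e^{-2aL})$, almost the square of the interaction at distance $L$. Since $F$ need not be odd, the interaction is in general nonreciprocal, as found formally in Refs. [8,9].

*Stable patterns and their number.* To decide which patterns persist forever, we use a nondegeneracy condition on the tails. It excludes resonant leading roots, orbit flips, and inclination flips.

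**(D)** The roots of (4) with $|\mathrm{Re}\,\rho|=\alpha$ consist of one simple real root or one simple conjugate pair, $\rho=-\sigma\alpha\pm i\omega$ with $\sigma\in\{1,-1\}$ and $\omega\ge0$. Neither $\dot s$ nor $\psi$ is $o(e^{-\alpha|t|})$ as $|t|\to\infty$.

Under (D) there is $\alpha_1\in(\alpha,2a)$ such that, as $\ell\to+\infty$,

$$F(\sigma\ell)=\sigma F_0(\ell)+O(e^{-\alpha_1\ell}),\qquad F(-\sigma\ell)=O(e^{-\alpha_1\ell}), \tag{8}$$

where $F_0(\ell)=b\,e^{-\alpha\ell}\cos(\omega\ell+\vartheta)\not\equiv0$. Both relations may be differentiated once. Each soliton therefore responds mainly to its predecessor ($\sigma=1$) or to its successor ($\sigma=-1$). In both cases $F_0>0$ means repulsion.

**Theorem 3.** *Assume (A)–(D) and fix $\Lambda,c_0>0$. There is $L_0$ such that the following holds for all $L\ge L_0$ and all $N\ge1$. Let $\ell_1^*,\dots,\ell_N^*\in[L,L+\Lambda]$ satisfy*

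$$F_0(\ell_1^*)=\dots=F_0(\ell_N^*),\qquad \ell_1^*+\dots+\ell_N^*=\tau+\delta. \tag{9}$$

*(i) If $F_0'(\ell_j^*)\le-c_0e^{-\alpha L}$ for all $j$, then (1) has an exponentially orbitally stable periodic solution $X_p+O(e^{-aL})$ with gaps $\ell_j^*+o(1)$. It can be chosen equidistant if all $\ell_j^*$ coincide.*

*(ii) If all $\ell_j^*$ coincide, $N\ge2$, and $F_0'(\ell_1^*)\ge c_0e^{-\alpha L}$, then an equidistant solution of this form exists and is unstable.*

*Here $o(1)\to0$ as $L\to\infty$, uniformly in $N$.*

For a monotone dominant tail ($\omega=0$), the sign of $F_0$ thus decides the stability of all widely spaced harmonic trains at once. An oscillating tail offers many more stable states.

**Corollary.** *Assume (A)–(D) with $\omega\ne0$. There is $h>0$ such that, for every sufficiently large $\tau$, Eq. (1) has at least $e^{h\tau}$ distinct exponentially stable periodic orbits.*

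To see this, let $\ell'$ and $\ell''=\ell'+2\pi/\omega$ be zeros of $F_0$ with negative slope. Take $L=\ell'-1$, $\Lambda=2+2\pi/\omega$, and $c_0=\frac12|b|\omega e^{-\alpha\Lambda}$. Since $\Lambda$ and $c_0$ do not depend on $\ell'$, we can fix $\ell'$ with $L\ge L_0$.

Each small value of $F_0$ is attained once near $\ell'$ and once near $\ell''$. As the value varies, the sum of these two gaps covers a neighborhood of $\ell'+\ell''$. For large $\tau$ and $N=2\lfloor(\tau+\delta)/(\ell'+\ell'')\rfloor$, we can therefore satisfy (9) with $N/2$ short and $N/2$ long gaps in any order. Orders that are not cyclic shifts of each other give different orbits. Hence there are at least $\binom{N}{N/2}/N$ stable orbits, and any $h<2\ln2/(\ell'+\ell'')$ works.

The loop can thus store a number of bits proportional to its length as true attractors, without an external clock.

*Examples.* We finish with two systems for which the hypotheses can be proved. Let $\bar\varphi=\arcsin d$ be the background of (2). The second system couples the oscillator to a damped resonator $Z\in\mathbb C$:

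$$\begin{aligned}\dot\varphi&=d-\sin\varphi+\kappa\sin(\varphi(t-\tau)-\varphi)+\beta\,\mathrm{Re}\,Z,\\ \dot Z&=(-1+i)\Gamma Z+1-\cos(\varphi-\bar\varphi).\end{aligned} \tag{10}$$

**Theorem 4.** *Let $0\le d<1$ and $\kappa\ge50$. Then (2) satisfies (A)–(C), with a monotone $2\pi$-kink as its profile. For every sufficiently small $\Gamma>0$ and all sufficiently small $\beta\ne0$ (depending on $\Gamma$), system (10) satisfies (A)–(D) with $\omega\ne0$.*

So Theorems 1 and 2 apply to the phase oscillator, and (10) has exponentially many stable periodic orbits. The bound on $\kappa$ is not optimized. For the value $\kappa=0.9$ and the FitzHugh–Nagumo system studied in Ref. [7], conditions (B) and (C) still rest on the numerical evidence given there.

The theory has other limits as well. It does not describe collisions, it gives no explicit value of $L_0$, and it does not claim a uniform basin for the individual orbits of Theorem 3. Phase-invariant lasers have a second neutral mode, which violates (C). Treating them would require one additional coordinate per soliton and is a natural next step.

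---

## Supplemental Material

Constants $C$ and the symbols $O(\cdot)$ and $o(\cdot)$ are uniform in $\tau$, $N$, and the pattern, and $o(1)$ refers to $L\to\infty$. We put $\eta=e^{-aL}$ and fix $a<a_1<a_2<\alpha$. All estimates remain valid for gaps that are at least $L-1$.

Three devices are adapted from earlier work: viewing successive round trips as a feed-forward chain [17], restarting from a frozen multi-pulse ansatz [18], and a Lyapunov–Schmidt reduction in the spirit of Lin's method [3,11].

### Round-trip operator and tails

*Spectrum.* Since $A(t)\to A_0$, the propagator $U$ of $\dot v=Av$ satisfies $|U(t,u)|\le Ce^{-(t-u)/C}$ for $t\ge u$. Thus

$$Ky(t)=\int_{-\infty}^tU(t,u)B(u)y(u+\delta)\,du$$

is bounded on $L^\infty$ and is the dual of an operator on $L^1$.

Let $K_0$ be the same operator with coefficients $(A_0,B_0)$. It is a convolution with symbol $e^{i\omega\delta}(i\omega-A_0)^{-1}B_0$, so by Wiener's lemma its spectral radius is at most $r_0$. The function $v=(K-K_0)y$ solves

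$$\dot v=A_0v+(A-A_0)Ky+(B-B_0)y(\cdot+\delta).$$

For $\|y\|_\infty\le1$ these functions are uniformly Lipschitz and decay uniformly. Hence $K-K_0$ is compact, and the spectrum of $K$ in $|\mu|>r_0$ consists of isolated eigenvalues of finite multiplicity. By (C), for any $q_1>q_0$,

$$\|K^k-P\|+\|K_0^k\|\le Cq_1^k,\qquad Py=\dot s\int\chi y, \tag{S1}$$

where $\chi\in L^1$ is the left eigenfunction with $\int\chi\dot s=1$. Define $\psi(u)=\int_u^\infty\chi(t)U(t,u)\,dt$. The identity $\int\chi Ky=\int\chi y$ gives

$$\chi(\cdot+\delta)=\psi B,\qquad-\dot\psi=\psi A+\chi. \tag{S2}$$

The operator $\mathcal Ly=\dot y-Ay-By(\cdot+\delta)$ equals $(\partial_t-A)(I-K)y$. As a map $C_b^1\to C_b$, it therefore has kernel $\mathbb C\dot s$ and range $\{h:\int\psi h=0\}$.

*Decay.* By (A), Eq. (4) has no imaginary roots. Let $G$ be the inverse Fourier transform of $\Delta(i\omega)^{-1}$, the Green's function of the background equation [19]. In any vertical strip, $\Delta(\rho)^{-1}-(\rho+c)^{-1}I=O(|\rho|^{-2})$ for large $|\rho|$. Taking $c$ large and shifting the contour gives $G=O(e^{-a'|t|})$ for every $a'<\alpha$. Put

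$$Vy=(A-A_0)y+(B-B_0)y(\cdot+\delta),\qquad V^*\psi=\psi(A-A_0)+[\psi(B-B_0)](\cdot-\delta).$$

Then

$$\dot s(t)=\int G(t-u)(V\dot s)(u)\,du,\qquad\psi(u)=\int(V^*\psi)(t)G(t-u)\,dt. \tag{S3}$$

Estimate (S3) in the supremum norm with weight $\min(e^{a_2|t|},J)$. The coefficients of $V$ tend to zero, so the part of each integral outside a large fixed interval is absorbed into the left side, uniformly in $J$. Letting $J\to\infty$ shows that $s,\dot s,\ddot s,\psi,\chi$ are $O(e^{-a_2|t|})$. Consequently $V\dot s$ and $V^*\psi$ are $O(e^{-2a_2|t|})$, and $F$ and $F'$ are $O(e^{-a_1|\ell|})$.

*Proof of (8).* With $S^\ell=S(\cdot+\ell)$,

$$F'(\ell)=-\int\psi\,[Df(S+S^\ell)-Df(S^\ell)]\,\dot S^\ell. \tag{S4}$$

The bracket equals $Df(S)-Df(0)+O(|S||S^\ell|)$. Therefore

$$F'(\ell)=-\iint(V^*\psi)(t)\,G(t+\ell-u)\,(V\dot s)(u)\,du\,dt+O(e^{-2a|\ell|}).$$

Under (D), shifting the contour past the leading roots gives

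$$G(t)=\mathbf 1_{\sigma t>0}\sum_\rho R_\rho e^{\rho t}+O(e^{-\alpha_1|t|})$$

for some $\alpha_1\in(\alpha,2a)$. Each $R_\rho$ has rank one because the roots are simple. Set $u_\rho=\int e^{-\rho t}V\dot s$ and $v_\rho=\int e^{\rho t}V^*\psi$. Up to errors $O(e^{-\alpha_1|t|})$,

$$\dot s(t)=\mathbf 1_{\sigma t>0}\sum_\rho e^{\rho t}R_\rho u_\rho,\qquad\psi(t)=\mathbf 1_{\sigma t<0}\sum_\rho e^{-\rho t}v_\rho R_\rho,$$

$$F'(t)=-\mathbf 1_{\sigma t>0}\sum_\rho e^{\rho t}v_\rho R_\rho u_\rho .$$

Condition (D) gives $R_\rho u_\rho\ne0$ and $v_\rho R_\rho\ne0$. Since the rank is one, $v_\rho R_\rho u_\rho\ne0$. Integration yields (8).

### Superpositions of solitons

For a pattern with gaps at least $L$, a subscript $j$ on $s,S,A,B,\psi,\chi$ denotes the translate centered at $p_j$. We write

$$X=X_p,\qquad\mathbf X=\sum_jS_j,\qquad E_j=e^{-a_2|t-p_j|},\qquad I_j=[p_j-L,p_j+L],$$

and $F_j=F(p_j-p_{j-1})+F(p_j-p_{j+1})$. We repeatedly use $\int E_jE_k\le Ce^{-a_1|p_j-p_k|}$ and, for bounded arguments,

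$$f(Y+Y'+Y'')-f(Y+Y')-f(Y+Y'')+f(Y)=O(|Y'||Y''|). \tag{S5}$$

The residual $R=f(\mathbf X)-\dot X=f(\mathbf X)-\sum_jf(S_j)$ is $O(\eta)$. Indeed, let $p_j$ be nearest to $t$ and put $\Sigma=\sum_{i\ne j}E_i$. Then (S5) and Taylor's formula give $|R|\le C(E_j\Sigma+\Sigma^2)\le C\eta$.

**Lemma 1.** *If $\eta\le\varepsilon\le1$, $w\in C^1$, and $w,\tilde w=O(\varepsilon)$ on $I_j$, then*

$$\int_{I_j}\psi_j\big[\dot X+\dot w-f(X+w,X(\cdot+\delta)+\tilde w)\big]=F_j+\int_{I_j}\chi_jw-\int_{I_j}\chi_j(\cdot+\delta)\tilde w+O(\varepsilon^2).$$

*Proof.* The bracket is $\dot w-Df(\mathbf X)(w,\tilde w)-R+O(\varepsilon^2)$. Replacing $Df(\mathbf X)$ by $(A_j,B_j)$ changes the integral by $O(\eta\varepsilon)$. Integration by parts and (S2) then give the two integrals on the right, with boundary terms $O(\eta\varepsilon)$.

On $I_j$, (S5) gives

$$R=\sum_\pm\big[f(S_j+S_{j\pm1})-f(S_j)-f(S_{j\pm1})\big]+O(E_{j-1}E_{j+1}+E_{j-2}+E_{j+2}).$$

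Integrated against $\psi_j$, the last term is $O(\eta^2)$. Extending the integral of the sum to $\mathbb R$ also costs $O(\eta^2)$, since the integrand is $O(E_j^2)$. Hence $-\int_{I_j}\psi_jR=F_j+O(\eta^2)$. ∎

### Contraction over several round trips

**Lemma 2.** *Let $q_1\in(q_0,1)$. There is $C_*$ such that the following holds for each fixed $k\ge4$ once $L$ is large. Let $p$ have period $T=\tau+\delta+o(1)$, and let $(\tilde A,\tilde B)=Df(\mathbf X)+o(1)$ uniformly. If*

$$\dot y=\tilde Ay+\tilde By(t-\tau)\quad(t\ge0),\qquad|y|\le1\ \text{ on }[-\tau,0],$$

*then there are numbers $c_j=c_{j+N}$, bounded by a constant depending only on $k$, with*

$$\Big|y-\sum_jc_j\dot s_j\Big|\le C_*q_1^k\quad\text{on }[(k-1)T,kT]. \tag{S6}$$

*Proof.* We have $\int_u^t|\tilde A-A_0|\le C+o(1)(t-u)$. By Gronwall's inequality, the propagator $\tilde U$ of $\tilde A$ decays exponentially with uniform constants. With an additional forcing $h$, the method of steps therefore gives

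$$\sup_{[-\tau,t]}|y|\le C_i\Big(\sup_{[-\tau,0]}|y|+\sup_{[0,t]}|h|\Big),\qquad0\le t\le iT, \tag{S7}$$

where $C_i$ depends only on $i$.

Choose the time origin of $s$ and a linear functional $\Pi$ such that $\Pi\dot s(0)=1$. Set $c_j=\Pi y(p_j)$ for $p_j\in[(k-1)T,kT)$ and extend periodically.

Suppose that (S6) fails at points $t'$ along a sequence with $L\to\infty$, and let $p_j$ be nearest to $t'$. After passing to a subsequence, either $t'-p_j$ converges or $|t'-p_j|\to\infty$. Put $t''=p_j-(k-3)T$ in the first case and $t''=t'-(k-3)T$ in the second. Define

$$y_i(t)=y(t''+iT+t),\qquad|t|\le T,\quad0\le i\le k-2.$$

By (S7) these functions are uniformly bounded and Lipschitz. Moreover, $|y_0|\le C_5$, a bound independent of $k$.

The delayed term in the equation for $y_{i+1}$ is $y_i(t+T-\tau)$. The coefficients converge locally uniformly to $(A,B)$ in the first case and to $(A_0,B_0)$ in the second. A subsequence of the $y_i$ thus converges to bounded functions on $\mathbb R$ with $y_i=K^iy_0$ or $y_i=K_0^iy_0$, respectively.

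In the second case, the sum in (S6) tends to zero at $t'$, and $y(t')\to y_{k-3}(0)=O(q_1^k)$ by (S1).

In the first case, $c_j\to\Pi y_i(0)$ along a subsequence, for some $i\in\{k-4,k-3,k-2\}$. For all three indices, (S1) gives $y_i=\dot s\int\chi y_0+O(q_1^k)$. So the left side of (S6) at $t'$ again has a limit $O(q_1^k)$.

The constants in these two bounds do not depend on $k$. Choosing $C_*$ larger than both gives a contradiction. ∎

*Proof of Theorem 2.* Choose $q_1\in(q_0,q)$ and fix $k\ge4$ with $C_*q_1^k\le q^k/2$. The deviation $w=x-X$ solves the linear equation with coefficients $Df(\mathbf X)$ and forcing $R+O(|w|^2+|w(t-\tau)|^2)$.

By (S7) and continuity, $w=O(\varepsilon+\eta)$ up to time $(k+3)T$. On the same interval $w=y+O(\varepsilon^2+\eta)$, where $y$ is the unforced solution with the same history. Lemma 2, scaled by $\varepsilon$, provides numbers $c_j=O(\varepsilon)$. The pattern $p_j^1=p_j-c_j$ satisfies $X_{p^1}=X+\sum c_j\dot s_j+O(\varepsilon^2)$. For small $\varepsilon_0$ we obtain

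$$|x-X_{p^1}|\le q^k\varepsilon+C\eta\quad\text{on }[kT-\tau,kT].$$

We restart at time $kT$ and repeat, as long as the gaps are at least $L-1$. With $\epsilon_i=q^{ik}\varepsilon+\eta$, this gives patterns $p^0=p,p^1,\dots$ of period $T$ with

$$|p^{i+1}_j-p^i_j|\le C\epsilon_i,\qquad|x-X_{p^i}|\le C\epsilon_i\ \text{ on }[ikT-\tau,(i+1)kT+3T]. \tag{S8}$$

Since $\epsilon_{i-1}\le C\epsilon_i$, the second bound extends to the preceding block of $k$ round trips. By the equation, the derivative of $x-X_{p^i}$ is also $O(\epsilon_i)$ there for $t>0$.

For each $j$, let $i$ be the first index with $p_j^i<(i+1)kT$. If $p_j^i<T$, put $t_j=p_j$. Otherwise put

$$t_j=p_j^i-\int_{I_j}\chi_j\,(x-X_{p^i}), \tag{S9}$$

with $I_j$ and $\chi_j$ centered at $p_j^i$.

If the iteration stops at $i_*$, define the remaining $t_j$ as $p_j^{i_*}$. In that case $p^{i_*-2}$ already has a gap below $L-\frac12$ in every period, so $t_c\le(i_*-1)kT$. Thus (S8) is available whenever it is needed.

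Estimate (6) follows from (S8), because $t_j-p_j^i=O(\epsilon_i)$ in block $i$ and its two neighbors, while more distant solitons contribute $O(\eta)$.

To prove (7), note first that replacing $p^i$ by $p^{i\pm1}$ changes (S9) only by $O(\epsilon_i^2)$. The first-order change of $p_j^i$ cancels against that of the integral, because $\int\chi\dot s=1$. The shifts of the other solitons contribute $O(\eta\epsilon_i)$, and the shift of the window contributes $O(\epsilon_i^2)$ by the derivative bound. We may therefore compute $t_j$ and $t_{j+N}$ from the same pattern $p^i$.

Apply Lemma 1 at $j+N$, with $w=x-X_{p^i}$ and $\tilde w=w(\cdot-\tau)$. The left side vanishes by (1), and $F_{j+N}=F_j$. Since $T=\tau+\delta$, we get

$$0=F_j+\int_{I_{j+N}}\chi_{j+N}w-\int_{I_j}\chi_jw+O(\epsilon_i^2).$$

By (S9), this says $t_{j+N}-t_j=T+F_j+O(\epsilon_i^2)$. Replacing the $p^i_j$ by the $t_j$ in $F_j$ costs $O(\eta\epsilon_i)$, which proves (7).

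Finally, (S8) gives $|p_j^i-p_j|\le C(\varepsilon+i\eta)$, and this yields the lower bound on $t_c$. ∎

### Existence of periodic patterns

Fix a continuous, compactly supported $g$ with $\int\psi g=1$, and let $g_j=g(\cdot-p_j)$. Put

$$\mathcal L_\mu y=\dot y-\tilde Ay-\mu^{-1}\tilde By(\cdot+\delta+\theta).$$

Call a weight $W>0$ *admissible* if $|\dot W|\le W/\sqrt L$. The associated norms are $\sup(|y|+|\dot y|)/W$ for solutions, $\sup|h|/W$ for right-hand sides, and $\sup_j|b_j|/W(p_j)$ for sequences.

**Lemma 3.** *There is $z_0>0$ with the following property for large $L$. If $\|(\tilde A,\tilde B)-Df(\mathbf X)\|_\infty$, $|\theta|$, and $|\mu-1|$ are at most $z_0$, then for every admissible weight the map*

$$(y,(b_j))\mapsto\Big(\mathcal L_\mu y-\sum_jb_jg_j,\ (\Pi y(p_j))_j\Big)$$

*is an isomorphism whose inverse is bounded by $C$.*

*Proof.* Conjugation by $W$ changes the map by $O(L^{-1/2})$, and the other perturbations change it by $O(z_0)$. It therefore suffices to treat $W=\mu=1$, $\theta=0$, and coefficients $Df(\mathbf X)$.

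For a single soliton the map is an isomorphism, by the description of the kernel and range of $\mathcal L$. Choose cutoffs $\Xi_j$ with $\sum\Xi_j^2=1$ and $|\dot\Xi_j|\le C/L$, where $\Xi_j$ equals one for $|t-p_j|\le L/3$ and is supported in $(p_{j-1},p_{j+1})$. Their commutators with $\mathcal L_1$ are $O(1/L)$. So is $Df(\mathbf X)-Df(S_j)$ within distance $\delta$ of the support of $\Xi_j$.

The single-soliton estimate, applied to $(\Xi_jy,b_j)$, bounds this pair by the data plus $O(1/L)\|y\|_\infty$. Taking the supremum over $j$ gives the uniform a priori bound.

Given data $(h,(c_j))$, solve the $j$th single-soliton problem with data $(\Xi_jh,c_j)$ and call the solution $(y_j,b_j)$. Then $(\sum\Xi_jy_j,(b_j))$ solves the full problem with relative error $O(1/L)$. A Neumann series gives surjectivity. ∎

For a pattern $p$ and $|\theta|\le\eta$, consider

$$\dot x-f(x,x(\cdot+\delta+\theta))=\sum_jb_jg_j,\qquad\Pi(x-X)(p_j)=0.$$

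The residual at $x=X$, $b_j=0$ is $O(\eta)$. Lemma 3 and the contraction principle give a unique small solution, with $\|x-X\|_{C^1}+\sup|b_j|\le C\eta$. By uniqueness, it inherits every period of the pattern. By uniqueness and the Arzelà–Ascoli theorem, the $b_j$ depend continuously on $\theta$ and the gaps.

Apply Lemma 1 with $w=x-X$ and $\tilde w=w(\cdot+\delta)+\theta\dot X(\cdot+\delta)+O(\eta^2)$. The terms containing $w$ cancel up to $O(\eta^2)$, and

$$b_j=F_j-\theta+O(\eta^2). \tag{S10}$$

If all $b_j$ vanish and the period equals $\tau+\delta+\theta$, then $x$ solves (1).

*Proof of Theorem 1.* Take $p_j=j(\tau+\delta+\theta)$ and $L=\tau$. All $b_j$ coincide, and $F_j=o(\eta)$. By (S10), $b_j$ changes sign on $|\theta|\le\eta$, which gives $x_\tau$.

Now repeat the iteration in the proof of Theorem 2 with translates of $x_\tau$ in place of $X_{p^i}$. The residual vanishes. All $c_j$ are equal because $N=1$, and $\sum\dot s_j=\dot x_\tau+O(\eta)$. After a time shift $O(\varepsilon)$, each block thus reduces the deviation from $\varepsilon$ to

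$$(q^k/2+C\eta+C\varepsilon)\varepsilon\le q^k\varepsilon.$$

The shifts are summable, and the theorem follows. ∎

*Existence in Theorem 3.* Put $\lambda=e^{-\alpha L}$ and $\zeta=e^{-(\alpha_1-\alpha)L/3}$, and label the gaps as $\ell_j=|p_j-p_{j-\sigma}|$. For small $u$, define $\hat\ell_j(u)$ near $\ell_j^*$ by

$$F_0(\hat\ell_j(u))=F_0(\ell_1^*)+\lambda u.$$

Since $F_0''=O(\lambda)$, this is possible for $|u|\le1/C$. The derivatives $\hat\ell_j'$ have a common sign and moduli between $1/C$ and $C$.

On the box $|u|\le\zeta$, $|\xi_j|\le\zeta^2$ in $\mathbb R^{N+1}$, set

$$\ell_j=\hat\ell_j(u)+\xi_j,\qquad\theta=\sigma(F_0(\ell_1^*)+\lambda u).$$

By (8) and (S10),

$$\sigma b_j=F_0(\hat\ell_j(u)+\xi_j)-F_0(\hat\ell_j(u))+O(\lambda\zeta^3).$$

This has opposite signs on the faces $\xi_j=\pm\zeta^2$. The period mismatch is $\sum_j(\ell_j-\ell_j^*)-\theta$. It has opposite signs on the faces $u=\pm\zeta$, because $\theta=O(\lambda)=o(\zeta)$. The Poincaré–Miranda theorem gives a common zero of these $N+1$ functions. If all $\ell_j^*$ coincide, the same argument with $\xi_1=\dots=\xi_N$ gives an equidistant solution. ∎

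### Floquet multipliers of periodic patterns

Let $x$ be the solution just constructed, with period $T=\tau+\delta+\theta$, and let $(\tilde A,\tilde B)$ be the Jacobians along it. A number $\mu\neq0$ is a multiplier if and only if $\mathcal L_\mu y=0$ has a solution $y\ne0$ on $\mathbb R$ with $y(t+T)=\mu y(t)$. Exponential orbital stability follows if $1$ is algebraically simple and all other multipliers satisfy $|\mu|<1$ [20].

*Step 1: a multiplier with $|\mu|\ge1$ equals $1+o(1)$.* Choose $t'$ and normalize $y$ so that the periodic function $|\mu|^{-(t-t')/T}|y(t)|$ attains its maximum $1$ at $t'$. The identity

$$y(t')=\mu^{-1}\int_{-\infty}^{t'}\tilde U(t',u)\tilde B(u)y(u+\delta+\theta)\,du$$

gives $1\le C|\mu|^{-1+(\delta+\theta)/T}$, so $\mu$ is bounded. Along any sequence with $L\to\infty$, a subsequence of $y(t'+\cdot)$ therefore converges locally uniformly. The limit is a bounded nonzero eigenfunction of $K_0$ or of a translate of $K$, with eigenvalue of modulus at least one. By (A) and (C), that eigenvalue is $1$.

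*Step 2: reduction to a matrix.* For $|\mu-1|\le z_0$, use Lemma 3 to define $y^k$ and $M_{jk}(\mu)$ by

$$\mathcal L_\mu y^k=\sum_jM_{jk}(\mu)g_j,\qquad\Pi y^k(p_j)=\begin{cases}\Pi\dot x(p_k),&j=k,\\0,&j\ne k.\end{cases}$$

Note that $\Pi\dot x(p_k)=1+O(\eta)$. The weight $W_k=1/\cosh((t-p_k)/\sqrt L)$ gives

$$|M_{jk}|\le CW_k(p_j)\le Ce^{-\sqrt L|j-k|/2}.$$

The matrix $M$ is analytic in $\mu$, real for real $\mu$, and satisfies $M_{j+N,k+N}=M_{jk}$.

By uniqueness in Lemma 3 with the weight $\cosh(t/\sqrt L)$, the Floquet eigenfunctions are exactly the sums $\sum c_ky^k$ with

$$M(\mu)c=0,\qquad c_{j+N}=\mu c_j,\qquad c\ne0. \tag{S11}$$

In particular, the eigenfunction $\dot x$ gives $M(1)\mathbf 1=0$, where $\mathbf 1$ is the constant sequence.

*Step 3: the entries.* Let $W$ be admissible, $|y|+|\dot y|\le W$, and $|b_i|\le W(p_i)$. Since $\psi$ annihilates the range of $\mathcal L$,

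$$\int\psi_j\mathcal L_1y=O(\eta W(p_j)),\qquad\int\psi_j\sum_ib_ig_i=b_j+O(\eta W(p_j)). \tag{S12}$$

Moreover,

$$\mathcal L_1\dot s_k=-[Df(\mathbf X)-Df(S_k)]\dot S_k+O(\eta E_k)=O(\eta W_k),$$

and $\Pi(y^k-\dot s_k)(p_j)=O(\eta W_k(p_j))$. At $\mu=1$, Lemma 3 thus shows that $y^k-\dot s_k$ and the $k$th column of $M(1)$ are $O(\eta)$ in the $W_k$ norms. Integrating the equation for $y^k$ against $\psi_j$ and using (S12), we obtain for $j\ne k$

$$M_{jk}(1)=-\int\psi_j[Df(\mathbf X)-Df(S_k)]\dot S_k+O(\eta^2W_k(p_j)).$$

For $|j-k|\ge2$ the integral is $O(e^{-a_1|p_j-p_k|})$. For $|j-k|=1$ we may replace $\mathbf X$ by $S_j+S_k$, at the cost $\sum_{i\ne j,k}\int E_iE_jE_k=O(\eta^2)$, and then use (S4). Hence

$$M_{j,j\pm1}(1)=F'(p_j-p_{j\pm1})+O(\eta^2),\qquad M_{jk}(1)=O(\eta^2e^{-2|j-k|})\quad(|j-k|\ge2). \tag{S13}$$

Differentiation in $\mu$ at $\mu=1$ gives

$$\mathcal L_1\partial_\mu y^k+\tilde By^k(\cdot+\delta+\theta)=\sum_jM_{jk}'(1)g_j. \tag{S14}$$

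Integrating against $\psi_k$ yields $M_{kk}'(1)=1+O(\eta)$.

We now measure matrices in the Banach algebra norm $\sum_ie^{|i|}\sup_j|M_{j,j+i}|$. With $z=\mu-1$, Cauchy's estimates give

$$M(\mu)=M(1)+zM'(1)+O(z^2),\qquad M'(1)=I+o(1).$$

Let $(\nabla c)_j=c_j-c_{j-\sigma}$. Since $M(1)\mathbf 1=0$, we have $(M(1)c)_j=\sum_{k\ne j}M_{jk}(1)(c_k-c_j)$. Writing each difference as a telescoping sum and using (8) and (S13), we find

$$M(1)=D\nabla,\qquad D=\mathrm{diag}(\gamma_j)+o(\lambda),\qquad\gamma_j=-F_0'(\ell_j), \tag{S15}$$

with $D$ real and $N$-periodic.

*Step 4: stability in case (i).* Here $\lambda/C\le\gamma_j\le C\lambda$. The critical multipliers can approach the unit circle as $N$ grows, so a perturbation bound on the multipliers would not suffice. Instead we compare every error with $\|\nabla c\|^2$.

Let $|\mu|\ge1$ be a multiplier. By Step 1, $z=o(1)$, and (S11) becomes

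$$\frac z\lambda\,(Q+O(z))\,c=-\nabla c,\qquad Q=\lambda D^{-1}M'(1)=\mathrm{diag}(\lambda/\gamma_j)+o(1), \tag{S16}$$

with $Q$ real. Put $r=|\mu|^{1/N}\in[1,2]$ and $\nu=|\mu|^2-1\ge0$. On sequences with $c_{j+N}=\mu c_j$, use the inner product

$$\langle c,c'\rangle=\sum_{j=1}^Nr^{-2j}c_j\overline{c_j'},$$

and normalize $\|c\|=1$. The summand is $N$-periodic, so an index shift multiplies the norm by $r^{\pm1}$. The algebra norm therefore dominates the operator norm, and (S16) gives

$$|z|\le C\lambda\|\nabla c\|.$$

Write $\langle(Q+O(z))c,c\rangle=Q_1+iQ_2$. Then $1/C\le Q_1\le C$. To bound $Q_2$, we use that $Q$ is real, together with

$$\mathrm{Im}(c_{j+l}\bar c_j)=\mathrm{Im}\big((c_{j+l}-c_j)\bar c_j\big),\qquad\|c_{\cdot+l}-c\|\le|l|\,2^{|l|}\|\nabla c\|.$$

Only the off-diagonal part of $Q$ contributes, so $|Q_2|\le o(1)\|\nabla c\|+C|z|=o(1)\|\nabla c\|$. Finally,

$$2\,\mathrm{Re}\langle\nabla c,c\rangle=\|\nabla c\|^2+1-r^{-2\sigma}\ge\|\nabla c\|^2-\nu.$$

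Take the inner product of (S16) with $c$, take real parts, and use $2\,\mathrm{Re}\,z=\nu-|z|^2$. This gives

$$\Big(\frac{Q_1}\lambda-1\Big)\nu\le-\|\nabla c\|^2+\frac{Q_1|z|^2+2|Q_2||z|}\lambda\le-(1-o(1))\|\nabla c\|^2.$$

The left side is nonnegative. Hence $\nabla c=0$ and $z=0$. So $\mu=1$, and its eigenspace is spanned by $\dot x$.

Suppose that this multiplier has a Jordan chain. Then some solution of the linearization satisfies $y(t+T)=y(t)+\dot x(t)$, and so $\mathcal L_1y=-\tilde B\dot x(\cdot+\delta+\theta)$. Put $c_j=\Pi y(p_j)/\Pi\dot x(p_j)$, so that $c_{j+N}=c_j+1$. Subtracting the sum of (S14) over $k$ gives $M(1)c=-M'(1)\mathbf 1$, that is,

$$\nabla c=-Q\mathbf 1/\lambda.$$

Summed over one period, the left side has modulus $1$ and the right side has modulus at least $N/(C\lambda)$. This contradiction proves (i).

*Step 5: instability in case (ii).* Now $M_{jk}$ depends only on $j-k$, and $\gamma_j=\gamma\le-\lambda/C$. Take $c_j=\mu^{j/N}e^{i\Theta j}$ with $\Theta=2\pi\lfloor N/2\rfloor/N$, so that $\cos\Theta\le-\frac12$. For $z=O(\lambda)$, (S11) and (S15) reduce to the scalar analytic equation

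$$z+\gamma(1-e^{-i\sigma\Theta})+o(\lambda)=0.$$

By Rouché's theorem it has a root with $\mathrm{Re}\,z>0$. This gives a multiplier with $|\mu|>1$ and completes the proof of Theorem 3. ∎

### Verification of the examples

*The kink.* For (2), take $x=\varphi-\bar\varphi$ and $m=2\pi$. Then $A_0=-\cos\bar\varphi-\kappa$ and $r_0=\kappa/(\kappa+\cos\bar\varphi)<1$, which is (A).

We use the existence theorem of Al Haj, Forcadel, and Monneau [21] in the following form. Let $\Phi(u,v)$ be Lipschitz on $[0,2\pi]^2$ and nondecreasing in $v$. Suppose that $\Phi(u,u)$ vanishes at $0$, $u_*$, and $2\pi$, is negative on $(0,u_*)$, and is positive on $(u_*,2\pi)$. Suppose also that $\Phi$ is $C^1$ near $(u_*,u_*)$ and that $\Phi(u,u)$ has positive derivative at $u_*$. Then there are $c\in\mathbb R$ and a nondecreasing function $u$, with limits $0$ and $2\pi$, such that

$$cu'(\xi)=\Phi(u(\xi),u(\xi+1)).$$

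The equation holds classically if $c\ne0$ and almost everywhere if $c=0$.

Let $H(v)=\sin v$ for $|v|\le\pi/2$ and $H(v)=\operatorname{sign}v$ otherwise. We apply the theorem to

$$\Phi(u,v)=d-\sin(\bar\varphi+u)+\kappa H(v-u),\qquad u_*=\pi-2\bar\varphi.$$

Along the solution, $\Phi>0$ wherever $u\in(u_*,2\pi)$. This excludes $c<0$. If $c=0$, the equation holds on some set $\xi+\mathbb Z$, and on it $u$ must jump across this interval, whose length is at least $\pi$. At the jump, $\Phi\ge\kappa-1>0$, a contradiction.

Hence $c>0$. With $\delta=1/c$, $s(t)=u(ct)$, and $v(t)=s(t+\delta)-s(t)\ge0$, we have

$$\dot s=d-\sin(\bar\varphi+s)+\kappa H(v).$$

It remains to show that $v<\pi/2$. Suppose that $v\ge\pi/2$ somewhere. At that point $s\le3\pi/2$, so $J=\max v/(s+3\pi)\ge1/9$. At a point where this maximum is attained,

$$v\ge\pi/3,\qquad\dot v=J\dot s,\qquad v(t+\delta)\le v+Jv.$$

Since $H$ is nondecreasing and concave on $[0,\infty)$,

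$$J(\kappa H(v)-1)\le\dot v\le v+\kappa H'(v)Jv.$$

Dividing by $J$ gives

$$\kappa\,(H(v)-vH'(v))\le1+s+3\pi\le1+5\pi<17.$$

The function $H-vH'$ is nondecreasing and equals $\sqrt3/2-\pi/6>0.34$ at $v=\pi/3$. This contradicts $\kappa\ge50$. So $H(v)=\sin v$ along the profile, and (B) holds with $B(t)=\kappa\cos v(t)>0$.

*Interface stability.* The kernel of $K$, as a function of $t$ and the argument $u$ of $y$, is now strictly positive for $u<t+\delta$. The spectral radius $r(K)\ge1>r_0$ of this positive operator belongs to its spectrum and is therefore a pole of the resolvent. By the Krein–Rutman theorem for poles [22], it has a left eigenfunction $0\le\chi\in L^1$, which satisfies

$$r(K)\,\chi(t+\delta)=B(t)\int_t^\infty\chi(u)U(u,t)\,du.$$

If $\chi(t+\delta)=0$, then $\chi$ vanishes on $[t,\infty)$ and, by repetition, everywhere. So $\chi>0$. Then $\int\chi\dot s>0$, which forces $r(K)=1$ and excludes a Jordan chain above $\dot s$.

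Let $Ky=\mu y$ with $|\mu|\ge1$ and $y\ne0$. Then $K|y|\ge|Ky|\ge|y|$, and integration against $\chi$ forces equality. Positivity of the kernel shows that $y$ has constant argument. Hence $\mu=1$ and $\int\chi y\ne0$. Since this holds for every such eigenfunction, the eigenspace is one-dimensional. This proves (C), and also $\psi>0$.

*Coupling to the resonator.* Write $\rho_*=(-1+i)\Gamma$ and use the coordinates $(\varphi-\bar\varphi,\mathrm{Re}\,Z,\mathrm{Im}\,Z)$. In this part, subscripts denote components.

The background linearization of (10) is block triangular, so (A) holds. The roots of (4) are $\rho_*$, $\bar\rho_*$, and those of the scalar problem. Choose $2\Gamma$ smaller than the scalar tail exponent. Then $\rho_*$ and $\bar\rho_*$ are the simple leading roots, also for nearby $\delta$, and $\alpha=\omega=\Gamma$.

At $\beta=0$, the kink and the bounded response $Z$ form a profile. The operator $K$ depends only on the first component of its argument and acts on that component as the scalar operator. Hence (B) and (C) hold.

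The derivative of the profile problem with respect to $(s,\delta)$ is

$$(y,\theta)\mapsto\big(\mathcal Ly-\theta B\dot s(\cdot+\delta),\ \Pi y(0)\big).$$

It is invertible because $\int\psi B\dot s(\cdot+\delta)=1$. It remains invertible on functions that vanish at infinity, because $\mathcal Ly=h$ implies $y=G*(Vy+h)$. The implicit function theorem gives (B) for small $\beta$. The operator $K$ is norm-continuous in $\beta$ and keeps the eigenvalue $1$. So (C) persists, and $\psi$ depends continuously on $\beta$.

To check (D), put $\Psi=\psi_2-i\psi_3$. The adjoint equation gives $-\dot\Psi=\rho_*\Psi+\beta\psi_1$. Therefore

$$Z(t)=e^{\rho_*t}\int_{-\infty}^te^{-\rho_*u}(1-\cos s_1(u))\,du,\qquad\Psi(t)=\beta e^{-\rho_*t}\int_t^\infty e^{\rho_*u}\psi_1(u)\,du.$$

The decay argument following (S3) shows that $s$ and $\psi$ are $O(e^{-3\Gamma|t|/4})$, uniformly for small $\beta$. Hence $1-\cos s_1=O(e^{-3\Gamma|t|/2})$. The same bound holds for $\psi_1$, since it solves the scalar background adjoint equation, whose Green's function is $O(e^{-2\Gamma|t|})$, with forcing $(V^*\psi)_1=O(e^{-3\Gamma|t|/2})$.

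The integrals

$$\int_{\mathbb R}e^{-\rho_*u}(1-\cos s_1)\,du,\qquad\int_{\mathbb R}e^{\rho_*u}\psi_1\,du$$

thus converge and are continuous in $\beta$. At $\beta=0$, the functions $1-\cos s_1$ and $\psi_1$ are nonnegative, nonzero, exponentially localized, and independent of $\Gamma$. Both integrals are therefore nonzero for small $\Gamma$, and they remain so for small $\beta$.

For $\beta\ne0$, it follows that $e^{\Gamma|t|}|\dot Z|$ has a positive limit as $t\to+\infty$ and $e^{\Gamma|t|}|\Psi|$ has a positive limit as $t\to-\infty$. This is (D), and Theorem 4 is proved. ∎
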